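\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prb}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dist}{\operatorname{dist}}

\title{Distance graphs of large girth in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Kupavskii constructed distance graphs in $\R^n$ with no cycles of length at most $k$ and chromatic number $(1+\delta(k))^n$, where $\delta(k)>0$ tends to zero as $k$ grows. It is now known that in Euclidean space short cycles can be forbidden at no cost at all. We show that the decay of $\delta(k)$ is unavoidable for certain norms arbitrarily close to the Euclidean one, and we determine its order for these norms: the best $\delta(k)$ lies between $(\frac12+o(1))\frac{\ln k}{k}$ and $(1+o(1))\frac{\ln k}{k}$. Girth of order $n\log n$ reduces their chromatic number from exponential to linear. In contrast, for every permutation-invariant norm one can take $\delta(k)=0.098$ for all $k$.
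\end{abstract}

\section{Introduction}
\subsection{History and related problems}

Let $X=(\R^n,\|\cdot\|)$ be a normed space. A finite graph $G=(V,E)$ is a \textit{distance graph} in $X$ if $V\subset\R^n$ and
$$
E\subseteq\{\{x,y\}:\ x,y\in V,\ \|x-y\|=1\}.
$$
It is a \textit{complete} distance graph if equality holds. We write $|\cdot|$ for the Euclidean norm and $\ell_2^n$ for Euclidean space. The \textit{chromatic number} $\chi(X)$ is the largest chromatic number of a distance graph in $X$. By the theorem of de Bruijn and Erd\H{o}s \cite{BE}, it is also the number of colors needed to color all of $X$.

Frankl and Wilson \cite{FW} proved that $\chi(\ell_2^n)$ grows exponentially. The recent paper of Davies \cite{Dav} gives
$$
(2+o(1))^n\le\chi(\ell_2^n)\le\bigl(3\sqrt3/2+o(1)\bigr)^n.
$$

Erd\H{o}s \cite{Erd} showed that a graph may have large chromatic number without having short cycles, and one may ask the same of distance graphs. For $k\ge3$ let $\chi_k(X)$ be the largest chromatic number of a distance graph in $X$ with no cycles of length $\le k$. Define $\chi_k^*(X)$ in the same way using complete distance graphs. Thus $\chi_k^*(X)\le\chi_k(X)\le\chi(X)$.

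Kupavskii \cite{Kup} proved that $\chi_k(\ell_2^n)\ge(1+\delta(k)+o(1))^n$ with $\delta(k)>0$. He asked whether this can be done explicitly, and whether it can be done with complete distance graphs. Sagdeev and Raigorodskii \cite{SR} obtained $\delta(k)=k^{-2+o(1)}$. Buci\'c and Davies \cite{BD} removed the dependence on $k$ by an explicit construction with base $1.074$. Finally, Tomon \cite{Tom} showed that every finite graph $H$ has a Cartesian power containing an induced subgraph of arbitrarily large girth and chromatic number $\chi(H)$. This gives
\begin{equation}\label{tomon}
\chi_k^*(\ell_2^n)=\chi(\ell_2^n)\qquad\text{for all } n\ge2,\ k\ge3.
\end{equation}

Much less is known for other norms. One always has $\chi(X)\le(4+o(1))^n$, see \cite{Kup2}. The Frankl--Wilson bound holds for every norm invariant under permutations of the coordinates. On the other hand, Alon, Buci\'c and Davies \cite{ABD}, building on \cite{ABS}, proved that $\chi(X)\le2n$ for a typical norm in the sense of Baire category.

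The constructions in \cite{BD} and the deduction of (\ref{tomon}) use rotations, while the argument in \cite{Kup} uses only one fixed set of lattice vectors. It is therefore natural to ask whether girth costs nothing in every normed space, and whether the loss in \cite{Kup} is ever real.

\subsection{Main Result}

We say that a norm is \textit{$\varepsilon$-Euclidean} if $(1-\varepsilon)|x|\le\|x\|\le(1+\varepsilon)|x|$ for all $x$. Put
$$
b_l=\min\Bigl\{0.92,\ \frac3{\sqrt l}\Bigr\},\qquad a_k=\min_{3\le l\le k}\frac{\ln(1/b_l)}{l-1}.
$$
Then $0<a_k\le a_3<0.042$. For large $k$ the minimum is attained at $l=k$, so $a_k=(\frac12+o(1))\frac{\ln k}k$.

\begin{thm}\label{main}
For any positive numbers $\varepsilon_n$ there are normed spaces $X_n=(\R^n,\|\cdot\|_n)$, $n\ge8$, such that $\|\cdot\|_n$ is $\varepsilon_n$-Euclidean and the following hold.
\begin{enumerate}
\item[(a)] For every $k\ge3$ we have $\liminf_{n\to\infty}\chi_k^*(X_n)^{1/n}\ge e^{a_k}$.
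\item[(b)] For all $n\ge 8$ and $k\ge3$ we have $\chi_k(X_n)\le2n\bigl(2k+1+4(11k)^{n/(k-1)}\bigr)$.
\item[(c)] If $k\ge17n\log_2n$, then $\chi_k(X_n)\le6n$.
\end{enumerate}
\end{thm}

Thus $\chi_k(X_n)$ is exponential in $n$ for every fixed $k$. Every limit point $\xi$ of $\chi_k(X_n)^{1/n}$ or of $\chi_k^*(X_n)^{1/n}$ satisfies
$$
1+\Bigl(\frac12+o(1)\Bigr)\frac{\ln k}k\ \le\ \xi\ \le\ 1+(1+o(1))\frac{\ln k}k\qquad(k\to\infty).
$$

The collapse in (c) may also be postponed beyond any prescribed girth.

\begin{thm}\label{late}
For all $n\ge2$, $k\ge3$ and $\varepsilon>0$ there are an $\varepsilon$-Euclidean space $X=(\R^n,\|\cdot\|)$ and an integer $k'$ such that $\chi_k(X)\ge\chi(\ell_2^n)$ and $\chi_{k'}(X)\le6n$.
\end{thm}

Hence in high dimensions (\ref{tomon}) can be destroyed by an arbitrarily small change of the norm. Our last result shows that a finite symmetry group is enough to keep the base away from $1$. It applies to all $\ell_p$-norms, and it is a short consequence of ideas from \cite{BD} and \cite{Tom}.

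\begin{thm}\label{sym}
If the norm of $X=(\R^n,\|\cdot\|)$ is invariant under permutations of the coordinates, then
$$
\chi_k(X)\ge\Bigl(\sqrt{(1+\sqrt2)/2}+o(1)\Bigr)^n=(1.098\ldots+o(1))^n,
$$
where the $o(1)$ term depends neither on $k$ nor on the norm.
\end{thm}

Our results do not improve any bound on $\chi(\ell_2^n)$, and they do not describe all spaces in which (\ref{tomon}) holds. We also leave a factor of two open in Theorem \ref{main}.

\begin{prb}
Find the correct coefficient of $\frac{\ln k}k$ for the spaces of Theorem \ref{main}.
\end{prb}

\begin{prb}
Is $\chi_k(X)=\chi(X)$ for all $k$ when $X=\ell_p^n$, or when the unit ball of $X$ is a polytope?
\end{prb}

Section \ref{prel} collects the tools. In Section \ref{norm} we construct the norm, and in Sections \ref{low} and \ref{up} we prove the lower and the upper bounds of Theorem \ref{main}. Theorems \ref{late} and \ref{sym} are proved in Section \ref{other}.

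\section{Proof of Theorem \ref{main}}
\subsection{Preliminaries}\label{prel}

We use three known results. The first is the matroid partition theorem of Edmonds \cite{Edm}.

\begin{thm}\label{edm}
Let $U$ be a finite subset of a vector space such that $|U'|\le q\cdot\operatorname{rank}U'$ for all $U'\subseteq U$. Then $U$ is a union of $q$ linearly independent sets.
\end{thm}

The second is the matrix lemma of Alon, Buci\'c and Davies \cite[Section 2]{ABD}.

\begin{thm}\label{abd}
Let $A_1,\dots,A_q$ be nonsingular integer $N\times N$ matrices. Then there is $x\in\R^N$ such that every coordinate of every $A_sx$ is at distance at least $1/(2q)$ from $\Z$.
\end{thm}

The third is the counting lemma of Kleitman and Winston \cite{KW}, in the form given in \cite{Sam}. Here $e(S)$ is the number of edges inside $S$.

\begin{thm}\label{kw}
Let $\Gamma$ be a graph on $N$ vertices. Let $q,R$ be positive integers and let $\beta\in[0,1]$ satisfy $R\ge e^{-\beta q}N$. Suppose that $e(S)\ge\beta\binom{|S|}2$ whenever $|S|\ge R$. Then for every $s\ge0$ the graph $\Gamma$ has at most $\binom Nq\binom Rs$ independent sets of size $q+s$.
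\end{thm}

Our basic graph is the following. Let $d=8\lfloor n/8\rfloor$ and $w=d/4$, so that $w$ is even. Put
$$
T_d=\{t\in\{-1,0,1\}^d:\ t\text{ has exactly $w$ nonzero coordinates}\},\qquad \Delta=|T_d|.
$$
Let $\mathcal L_d$ be the graph on $\Z^d$ in which two points are adjacent if their difference lies in $T_d$. Let $\Gamma_d$ be the analogous graph on $(\Z/L\Z)^d$, where $L=100d$. It is $\Delta$-regular and has $N=L^d$ vertices. Put $\lambda=2^{-0.08d}$.

\begin{lem}\label{mix}
If $d$ is large enough, then every vertex set $S$ of $\Gamma_d$ with $|S|\ge2\lambda N$ satisfies $2e(S)\ge\Delta|S|^2/(2N)$.
\end{lem}

\begin{proof}
We show that all eigenvalues of $\Gamma_d$ are at least $-\lambda\Delta$. This suffices, since it gives $2e(S)\ge\Delta|S|^2/N-\lambda\Delta|S|$.

Each eigenvalue has the form
$$
\sum_{t\in T_d}e^{i\langle\theta,t\rangle}=\Delta\binom dw^{-1}\sum_{|I|=w}\ \prod_{j\in I}\cos\theta_j,
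$$
where $I$ runs over subsets of $\{1,\dots,d\}$. The right-hand side is multilinear in the cosines, so it is smallest when all of them equal $\pm1$. If exactly $j$ of them equal $-1$, denote its value by $\Delta\varphi_j$. The $\varphi_j$ are normalized Krawtchouk values. We have $\varphi_0=1$, and $\varphi_{d-j}=\varphi_j$ because $w$ is even. Moreover,
$$
(d-j)\varphi_{j+1}+j\varphi_{j-1}=\frac d2\,\varphi_j,\qquad
\sum_{j=0}^d\binom dj\varphi_j^2=2^d\Big/\binom dw.
$$
The first identity says that Walsh functions of degree $w$ are eigenfunctions of the $d$-cube with eigenvalue $d-2w$. The second is Parseval's identity.

We claim that $\varphi_{j+1}\ge\varphi_j/4>0$ for $0\le j\le d/15$. Indeed, $\varphi_1=1/2$, and by induction
$$
(d-j)\varphi_{j+1}\ge(d/2-4j)\varphi_j\ge(d-j)\varphi_j/4.
$$
So $\varphi_j>0$ if $j\le d/15$ or $j\ge14d/15$. For all other $j$ the second identity gives
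$$
|\varphi_j|\le(d+1)\,2^{-d(h(1/15)+h(1/4)-1)/2},
$$
where $h$ is the binary entropy function. Since $h(1/15)+h(1/4)>1.164$, this is at most $\lambda$ for large $d$.
\end{proof}

Next we estimate the number of closed walks. Let $t_1,t_2,\dots$ be independent and uniformly distributed in $T_d$, and put
$$
Q_l=\mathrm P(t_1+\dots+t_{l-1}\in T_d)=\Delta\cdot\mathrm P(t_1+\dots+t_l=0).
$$

\begin{lem}\label{walk}
For every $l\ge3$ we have $Q_l\le(d+1)^l\,b_l^d$.
\end{lem}

\begin{proof}
If $t_1+t_2\in T_d$, then the supports of $t_1$ and $t_2$ share exactly $w/2$ coordinates, and the signs are opposite in all of them. Hence $Q_3\le2^{-d/8}\le0.92^d$.

Let $l\ge4$. Consider a random vector with independent coordinates, equal to $-1,0,1$ with probabilities $\frac18,\frac34,\frac18$. Its most likely number of nonzero coordinates is $w$, so it lies in $T_d$ with probability at least $1/(d+1)$. Conditioned on this event it is uniform in $T_d$. Therefore
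$$
\mathrm P(t_1+\dots+t_l=0)\le(d+1)^lq_l^d,\qquad
q_l=\frac1{2\pi}\int_{-\pi}^{\pi}\Bigl(\frac34+\frac{\cos\theta}4\Bigr)^l\,d\theta.
$$
Since the probability of $T_d$ is at most $1$, we also get $\Delta\le\bigl((4/3)^{3/4}8^{1/4}\bigr)^d\le2.09^d$.

The sequence $q_l$ decreases, so $q_l\le q_4=867/2048<0.424$. In addition, $\frac34+\frac14\cos\theta\le e^{-\theta^2/(2\pi^2)}$ for $|\theta|\le\pi$, so $q_l\le\sqrt{\pi/(2l)}$. Thus $2.09\,q_l\le\min\{0.92,\,3/\sqrt l\}$.
\end{proof}

\subsection{Construction of the norm}\label{norm}

We keep a given finite set of vectors on the unit sphere and make the rest of the sphere generic. The category argument is that of Matou\v{s}ek \cite{Mat} and of Alon, Buci\'c and Sauermann \cite{ABS}, carried out with finitely many points held fixed. The coloring step is taken from \cite{ABD}. A related construction of generic norms with a prescribed equilateral set appears in \cite{Alek}.

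\begin{lem}\label{plant}
Let $T=-T$ be a finite nonempty set of Euclidean unit vectors in $\R^n$, let $F$ be a countable set disjoint from $T$, and let $\varepsilon>0$. Then there is an $\varepsilon$-Euclidean norm with the following properties.
\begin{enumerate}
\item $\|t\|=1$ for all $t\in T$, and $\|f\|\ne1$ for all $f\in F$.
\item Every distance graph in which no edge has its difference in $T$ is $2n$-colorable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal N$ be the set of norms equal to $1$ on $T$, with the metric of uniform convergence on the Euclidean unit sphere. It is an open subset of a complete metric space, namely of the seminorms equal to $1$ on $T$. Hence it is a Baire space.

Let $\rho\ge1$, let $A$ be a rational $(n\rho+1)\times\rho$ matrix whose first $\rho$ rows form the identity matrix, and let $\eta>0$ be rational. Denote by $\mathcal B(A,\eta)$ the set of norms in $\mathcal N$ for which there are $u_1,\dots,u_\rho\in\R^n$ such that the vectors $v_i=\sum_jA_{ij}u_j$ satisfy
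$$
\|v_i\|=1,\qquad \dist(v_i,T)\ge\eta,\qquad |v_i\pm v_{i'}|\ge\eta\quad(i\ne i').
$$
Here $\dist$ is the Euclidean distance. For $f\in F$ let $\mathcal B(f)$ be the set of norms in $\mathcal N$ with $\|f\|=1$; when treating this set we choose $0<\eta<\dist(f,T)$. All these sets are closed. We show that they have empty interior.

Take any norm in $\mathcal N$. A convex combination with the Euclidean norm, in which the latter has a small positive weight, is a nearby strictly convex norm in $\mathcal N$. Let $K$ be its unit ball. By compactness, for all small $\gamma\in(0,1)$ every segment contained in $(1+\gamma)K\setminus\operatorname{int}K$ has length less than $\eta$.

Choose linear functionals $f_1,\dots,f_m$ with $\max_Kf_j=1$ such that
$$
\{x:\ |f_j(x)|\le1\text{ for all }j\}\subseteq(1+\gamma/2)K
$$
and such that every $t\in T$ satisfies $|f_j(t)|=1$ for some $j$. Call $j$ \textit{fixed} if $|f_j(t)|=1$ for some $t\in T$. Put $h_j=1$ for fixed $j$, and choose the other $h_j$ independently and uniformly in $(1,1+\gamma/3)$. The polytope
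$$
P=\{x:\ |f_j(x)|\le h_j\text{ for all }j\}
$$
satisfies $K\subseteq P\subseteq(1+\gamma)K$ and $T\subset\partial P$. So it defines a norm in $\mathcal N$ close to the original one. Each face $P\cap\{f_j=h_j\}$ has diameter less than $\eta$, and for fixed $j$ this face contains a point of $T$.

Suppose that this norm lies in $\mathcal B(A,\eta)$. Then $\pm f_{j_i}(v_i)=h_{j_i}$ for some signs and some indices $j_i$, $i=1,\dots,n\rho+1$. By the diameter bound these indices are distinct and none of them is fixed. Hence $(h_{j_i})_i$ lies in the image of a linear map $\R^{n\rho}\to\R^{n\rho+1}$ determined by $A$, the indices and the signs. There are finitely many such maps, so this has probability zero. Similarly, if the norm lies in $\mathcal B(f)$, then $|f_j(f)|=h_j$ for some $j$ that is not fixed, which again has probability zero.

By Baire's theorem there is an $\varepsilon$-Euclidean norm in $\mathcal N$ lying in none of these countably many sets. It has property 1.

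To check property 2, let $U$ consist of the differences of the edges of the graph, with one vector taken from each pair $\pm u$. Suppose that a subset of $U$ has rank $\rho$ over $\Q$ and more than $n\rho$ elements. A basis of this subset, together with $n\rho+1-\rho$ further elements, would place our norm in some $\mathcal B(A,\eta)$. So there is no such subset, and by Theorem \ref{edm} the set $U$ is a union of $n$ rationally independent sets.

Extend each of these sets to a basis of the rational span of $U$, and choose coordinates in which all these bases consist of integer vectors. Theorem \ref{abd} gives a $\Q$-linear real function $\phi$ on this span with $\dist(\phi(u),\Z)\ge1/(2n)$ for all $u\in U$. Extend $\phi$ linearly to the rational span of the vertices. Coloring $x$ by $\lfloor2n\phi(x)\rfloor\bmod 2n$ gives a proper coloring.
\end{proof}

We regard $\R^d$ as a coordinate subspace of $\R^n$ and define $X_n$ by applying Lemma \ref{plant} with
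$$
T=w^{-1/2}\,T_d,\qquad F=w^{-1/2}(\Z^d\setminus T_d),\qquad \varepsilon=\varepsilon_n.
$$
By property 1, every finite induced subgraph of $\mathcal L_d$ becomes a complete distance graph in $X_n$ after scaling by $w^{-1/2}$.

\subsection{The lower bound}\label{low}

Fix $k\ge3$ and $0<a<a_k$, and let $d\to\infty$. Put
$$
D=e^{ad},\qquad p=D/\Delta,\qquad M=pN.
$$
Since $a<0.042$ and $\Delta\ge2^{d/4}$, we have $p\le1$ and $\lambda D\le1$. Let $V$ be a random set of vertices of $\Gamma_d$ that contains each vertex independently with probability $p$. As $M\ge D\to\infty$, we have $|V|\ge0.9M$ with probability $1-o(1)$.

We begin with short cycles. For large $d$ we have $L>k$, so closed walks of length $l\le k$ in $\Gamma_d$ lift to closed walks in $\mathcal L_d$. Hence $\Gamma_d$ has at most $N\Delta^{l-1}Q_l$ cycles of length $l$. By Lemma \ref{walk} and the definition of $a_k$, the expected number of such cycles inside $V$ is at most
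$$
MD^{l-1}Q_l\le M(d+1)^le^{-(a_k-a)(l-1)d}=o(M).
$$

We turn to independent sets. By Lemma \ref{mix} we may apply Theorem \ref{kw} with
$$
\beta=\frac{\Delta}{2N},\qquad R=\lceil2\lambda N\rceil\le3\lambda N,\qquad q=\Bigl\lceil\frac{2Nd}{\Delta}\Bigr\rceil,
$$
because $e^{-\beta q}\le e^{-d}\le2\lambda$. Note that $2Md/D\le q\le3Md/D$. Take $s=2dq$. The expected number of independent sets of size $q+s$ inside $V$ is at most
$$
\Bigl(\frac{eNp}q\Bigr)^q\Bigl(\frac{eRp}s\Bigr)^s
\le\Bigl(\frac{eD}{2d}\Bigr)^q\Bigl(\frac{3e\lambda D}{4d^2}\Bigr)^s
\le e^{dq}e^{-s}=e^{-dq}.
$$
So with probability $1-o(1)$ every independent subset of $V$ has fewer than $(2d+1)q\le9d^2M/D$ elements.

Delete from $V$ one vertex of each cycle of length $\le k$, and also all vertices that have a coordinate equal to $0$. The expected number of deleted vertices is at most $M/100+o(M)$. By Markov's inequality, there is an outcome in which at least $M/2$ vertices remain and the bound on independent sets holds. The remaining vertices induce a graph $G$ with no cycles of length $\le k$ and
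$$
\chi(G)\ge\frac{M/2}{9d^2M/D}=\frac{e^{ad}}{18d^2}.
$$

Represent the vertices of $G$ by points of $\{1,\dots,L-1\}^d$. Two such points are adjacent in $\Gamma_d$ exactly when they are adjacent in $\mathcal L_d$. Hence $G$ is realized as a complete distance graph in $X_n$. Since $d/n\to1$ and $a<a_k$ was arbitrary, part (a) follows.

\subsection{The upper bound}\label{up}

The next lemma rests on the fact that a reversible random walk in Euclidean space spreads at most diffusively. This is the Markov type inequality of Ball \cite{Ball}; it was applied to graphs of large girth by Linial, Magen and Naor \cite{LMN}.

\begin{lem}\label{deg}
Let $H$ be a finite subgraph of $\mathcal L_d$ with no cycles of length $\le k$, and let $\delta$ be its minimum degree. Then $\delta\le2k+4(11k)^{d/(k-1)}$. If $k\ge17n\log_2n$, then $\delta\le2$.
\end{lem}

\begin{proof}
Put $r=\lfloor k/2\rfloor$. Different non-backtracking walks of length $r$ from a given vertex have different endpoints, since otherwise $H$ would contain a cycle of length at most $2r$.

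For the first claim we may assume that $\delta\ge4r$. Let $Z_0,\dots,Z_r$ be the stationary simple random walk on $H$. Its transition operator is self-adjoint with spectrum in $[-1,1]$, and $1-x^r\le r(1-x)$ on this interval. Applying this to the coordinate functions, we get
$$
\mathrm E|Z_r-Z_0|^2\le r\,\mathrm E|Z_1-Z_0|^2=rw.
$$
Hence there is a vertex $v$ such that the walk started at $v$ satisfies $|Z_r-v|^2\le2rw=rd/2$ with probability at least $1/2$. This walk backtracks with probability at most $r/\delta\le1/4$, and each individual walk has probability at most $\delta^{-r}$. So at least $\delta^r/4$ non-backtracking walks from $v$ end in the ball $|z-v|^2\le rd/2$. Their endpoints are distinct, and therefore
$$
\frac{\delta^r}4\le\sum_{z\in\Z^d}e^{d/2-|z|^2/r}\le\Bigl(\sqrt e\,\bigl(1+\sqrt{\pi r}\bigr)\Bigr)^d\le(21r)^{d/2}.
$$
Since $k-1\le2r\le k$, this gives $\delta\le4(11k)^{d/(k-1)}$.

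For the second claim suppose that $\delta\ge3$. Then there are at least $2^r$ non-backtracking walks of length $r$ from any vertex, and their endpoints lie in a cube with $(2r+1)^d$ lattice points. So $r/\log_2(2r+1)\le n$. But $r\ge8n\log_2n$, the function $x/\log_2(2x+1)$ increases for $x\ge1$, and $16n\log_2n+1\le n^7$. Hence $r/\log_2(2r+1)\ge8n/7$, a contradiction.
\end{proof}

Let $G$ be a distance graph in $X_n$ with no cycles of length $\le k$. Let $G_1$ consist of the edges of $G$ whose differences lie in $T$, and let $G_2$ consist of the other edges. Lemma \ref{plant} gives $\chi(G_2)\le2n$.

Each component of $G_1$ is isomorphic to a subgraph of $\mathcal L_d$, and Lemma \ref{deg} applies to all of its subgraphs. Greedy coloring gives
$$
\chi(G_1)\le2k+1+4(11k)^{n/(k-1)},
$$
and $\chi(G_1)\le3$ if $k\ge17n\log_2n$. Since $\chi(G)\le\chi(G_1)\chi(G_2)$, parts (b) and (c) follow. This completes the proof of Theorem \ref{main}.

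\section{Proofs of Theorems \ref{late} and \ref{sym}}\label{other}
\subsection{Proof of Theorem \ref{late}}

By (\ref{tomon}) there is a distance graph $H$ in $\ell_2^n$ with no cycles of length $\le k$ and with $\chi(H)=\chi(\ell_2^n)$. Let $T$ be the symmetric set of differences of its edges, and let $X$ be given by Lemma \ref{plant} with $F=\varnothing$. Then $H$ is a distance graph in $X$, so $\chi_k(X)\ge\chi(\ell_2^n)$.

Walks of length $r$ that start at a given point and have their steps in $T$ have at most $(2r+1)^{|T|}$ different endpoints. Choose $r\ge2$ with $2^r>(2r+1)^{|T|}$, and put $k'=2r$. Counting non-backtracking walks as in Lemma \ref{deg}, we see that every finite graph with edge differences in $T$ and no cycles of length $\le k'$ has a vertex of degree at most $2$. Such graphs are therefore $3$-colorable. Splitting the edges as in Section \ref{up} gives $\chi_{k'}(X)\le6n$.

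\subsection{Proof of Theorem \ref{sym}}

Put $m=\lfloor n/2\rfloor$ and regard $\R^m\times\R^m$ as a coordinate subspace of $\R^n$. Frankl and Wilson \cite{FW} constructed a graph $H$ with
$$
\chi(H)\ge\bigl((1+\sqrt2)/2+o(1)\bigr)^m.
$$
Its vertices are the $(0,1)$-vectors in $\R^m$ with a given number of ones, and two vertices are adjacent when their scalar product takes a given value. In particular, the difference of any two adjacent vertices is a permutation of one vector $z\ne0$.

We double the dimension as in \cite{BD}. For $\theta\in(0,\pi/2)$ define the injective linear map
$$
\psi_\theta(x)=\frac{(x\cos\theta,\ x\sin\theta)}{\|(z\cos\theta,\ z\sin\theta)\|}.
$$
Since the norm is permutation-invariant, $\psi_\theta$ realizes $H$ as a distance graph in $X$.

The images of $\psi_\theta$ for different $\theta$ meet only at the origin. Consequently, for any finite set $Y\subset\R^n$, the map $(y,x)\mapsto y+\psi_\theta(x)$ is injective on $Y\times V(H)$ for all but finitely many $\theta$. By induction, for every $j$ there are $\theta_1,\dots,\theta_j$ such that
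$$
(x_1,\dots,x_j)\longmapsto\psi_{\theta_1}(x_1)+\dots+\psi_{\theta_j}(x_j)
$$
is injective on $V(H)^j$. This map realizes the $j$-th Cartesian power of $H$ as a distance graph in $X$.

By Tomon's theorem \cite[Theorem 1.5]{Tom}, some Cartesian power of $H$ contains a subgraph with no cycles of length $\le k$ and chromatic number $\chi(H)$. Hence $\chi_k(X)\ge\chi(H)$ for every $k$, which proves the theorem.

\end{document}
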